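\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\li}{\ell_\infty}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equilateral sets in renormings of $\ell_\infty$]{Equilateral sets and isometric embeddings in renormings of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Banach space containing an isomorphic copy of $\ell_\infty$ has an equilateral set of cardinality continuum. In fact it contains an isometric copy of every uniformly Gromov concave subset of $\ell_\infty$, and hence of every snowflake of a separable metric space. The main tool is a stabilization theorem which strengthens the non-distortion theorem of Partington and Talagrand. We also show that no non-separable metric space embeds isometrically into all non-separable Banach spaces, which answers a question of Koszmider.
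\end{abstract}

\maketitle

\section{Introduction}

Recall that a subset of a metric space is \emph{$r$-equilateral} if any two of its points are at distance $r$, and \emph{equilateral} if this holds for some $r>0$. By a theorem of Brass \cite{B} and Dekster \cite{De}, every infinite-dimensional Banach space has arbitrarily large finite equilateral sets. It need not have an infinite one: Terenzi \cite{Te} found an equivalent norm on $\ell_1$ for which there is none. Thus the existence of large equilateral sets depends on the norm, and one is led to ask when it is forced by the isomorphism type of the space. Mercourakis and Vassiliadis \cite{MV1} proved that every Banach space containing an isomorphic copy of $c_0$ has an infinite equilateral set. Extending a result of Kilbane \cite{Ki} on finite metric spaces, they later obtained the following \cite[Theorem 2]{MV2}.

\begin{thm}[Mercourakis-Vassiliadis]\label{mv}
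Let $(M,d)$ be a bounded countable metric space, and suppose there is $\eta>0$ such that $d(x,y)+d(y,z)-d(x,z)\geq \eta$ for all distinct $x,y,z\in M$. Then $M$ embeds isometrically into every Banach space containing an isomorphic copy of $\li$.
\end{thm}

For uncountable sets there are a number of negative results. Koszmider \cite{K1} showed that, consistently, a non-separable $C(K)$ space can fail to have an uncountable equilateral set. In ZFC, he constructed a non-separable subspace of $\li$ with no uncountable equilateral set and no uncountable Auerbach system \cite{K2}. Koszmider and Wark \cite{KW} gave equivalent norms on $\ell_1([0,1])$, which can be taken arbitrarily close to the usual one, with no infinite equilateral set. The corresponding questions about uncountable equilateral sets in renormings of $\ell_2(\omega_1)$ and $c_0(\omega_1)$ were raised in \cite[Question 27]{KR}, and Koszmider \cite[Question 23]{K2} asked which non-separable metric spaces embed isometrically into every non-separable Banach space.

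These results leave open the natural uncountable counterpart of the $c_0$ theorem: Does every equivalent norm on $\li$ admit an uncountable equilateral set? For the larger space of bounded countably supported functions on $\omega_1$ the answer is positive, since Partington \cite{P1} proved that it embeds isometrically into each of its renormings. This is false for $\li$, which has an equivalent strictly convex norm. The fixed point argument behind Theorem \ref{mv}, which comes from \cite{B,SV}, does not apply either, because it reserves one coordinate for each pair of points.

In this paper we answer the question positively. Every Banach space containing an isomorphic copy of $\li$ has an equilateral set of cardinality $\cc=2^{\aleph_0}$, which is optimal since $|\li|=\cc$. More generally, in Theorem \ref{mv} the space $M$ can be any subset of $\li$ which satisfies a scale-invariant form of the concavity condition; it need not be countable, bounded or discrete. This covers all ultrametric spaces of cardinality at most $\cc$ and all snowflakes of $\li$. We also settle Koszmider's question by showing that there are no such metric spaces. All of these results hold in ZFC.

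The starting point is Ramsey-theoretic. We stabilize the given norm on the tails of a sequence of disjointly supported vectors, treating the initial coordinates as parameters. This produces a subspace on which the norm differs from the supremum norm by an error with a small Lipschitz constant, and the error is weak$^*$ continuous on the unit sphere. An error of this kind can be corrected at continuum many pairs of points using only countably many coordinates.

Section 2 collects the facts we need about norms on $\li$ and about its metric subspaces. The stabilization theorem is proved in Section 3, where we also use it to find Auerbach systems of cardinality $\cc$. In Section 4 we prove the embedding theorem, derive its consequences, and show that the uniformity in the concavity condition cannot be dropped. Section 5 contains the answer to Koszmider's question.

\section{Preliminaries}

We write $\omega$ for the set of non-negative integers. All Banach spaces are real. We say that $X$ \emph{contains $\li$} if it has a subspace linearly isomorphic to $\li$. Subsets of $\li$ carry the metric given by the supremum norm $\|\cdot\|_\infty$ unless stated otherwise.

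\subsection{Norms on $\li$}

Let $(e_n)_{n<\omega}$ be the unit vectors of $\li$. For $c\in\li$ and $n<\omega$, put $P_nc=\sum_{i<n}c(i)e_i$ and $Q_nc=c-P_nc$. Let $B$ be the closed unit ball of $\li$ and, for $A\subseteq\omega$, let $B(A)$ be the set of vectors in $B$ which vanish outside $A$. The weak$^*$ topology of $B$ is induced by the norm
$$p(c)=\sum_{n<\omega}2^{-n-1}|c(n)|.$$
Note that $p(Q_nc)\leq 2^{-n}\|c\|_\infty$ for all $n<\omega$, and that $(\li,p)$ is separable.

The following analogue of James' theorem for $c_0$ \cite{J} is due to Partington \cite{P2} and, independently, to Talagrand (see \cite{MV2}).

\begin{thm}[Partington, Talagrand]\label{pt}
If $X$ contains $\li$ and $\eps>0$, then there is a linear map $T:\li\to X$ such that $\big|\|Tc\|-\|c\|_\infty\big|\leq\eps\|c\|_\infty$ for all $c\in\li$.
\end{thm}

Gowers \cite{G} extended James' theorem to arbitrary Lipschitz functions on the unit sphere of $c_0$. In the same way, Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK} showed that every weak$^*$ Borel Lipschitz function on the unit sphere of $\li$ is almost constant on the sphere of some isometric copy of $\li$. These theorems bound the size of the error, whereas we will need to control how it varies.

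Two standard examples will be used. First, define the compact injective operator $K:\li\to\ell_2$ by $(Kc)(n)=2^{-n}c(n)$, and let $Z$ denote $\li$ with the equivalent norm
$$\|c\|_Z=\|c\|_\infty+\|Kc\|_2.$$
Since $K$ is injective and $\ell_2$ is strictly convex, $Z$ is strictly convex. Second, as $A$ ranges over an independent family of $\cc$ subsets of $\omega$, the vectors $1_A-1_{\omega\setminus A}$ form the unit vector basis of an isometric copy of $\ell_1(\cc)$ in $\li$.

\subsection{Concave metric spaces and subsets of $\li$}

The next notion is taken from the theory of Lipschitz-free spaces; see \cite{CM}.

\begin{defi}
A metric space $(M,d)$ is \emph{uniformly Gromov concave}, with constant $\theta\in(0,1]$, if
$$d(x,y)+d(y,z)-d(x,z)\geq\theta\min\{d(x,y),d(y,z)\}\quad\text{for all $x,y,z\in M$}.$$
\end{defi}

The inequality is automatic when two of the points coincide, so the spaces in Theorem \ref{mv} have this property. Ultrametric spaces, and in particular equilateral sets, have it with $\theta=1$. A \emph{snowflake} of a metric space $(M,d)$ is a space $(M,d^\alpha)$ with $0<\alpha<1$. Every snowflake is uniformly Gromov concave with constant $2-2^\alpha$, because $(a+b)^\alpha-b^\alpha\leq(2^\alpha-1)a^\alpha$ whenever $0\leq a\leq b$.

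A sequence of functions $g_j:M\to\R$ is \emph{norming} for $d$ if
$$d(x,y)=\sup_{j<\omega}|g_j(x)-g_j(y)|\quad\text{for all $x,y\in M$}.$$
We will use the following variant of Fr\'echet's embedding theorem, which is presumably folklore.

\begin{lem}\label{crit}
For a non-empty metric space $(M,d)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ embeds isometrically into $\li$.
\item There is a norming sequence for $d$.
\item There is a second countable topology on $M$ in which every closed $d$-ball is closed.
\end{enumerate}
\end{lem}
\begin{proof}
The coordinates of an isometric embedding form a norming sequence. Conversely, if $(g_j)$ is norming and $o\in M$, then $x\mapsto(g_j(x)-g_j(o))_{j<\omega}$ is an isometric embedding into $\li$, and the topology generated by the functions $g_j$ witnesses (c).

Assume (c), and let $(U_j)_{j<\omega}$ be a base consisting of non-empty sets. The functions $g_j(x)=d(x,U_j)$ are $1$-Lipschitz. If $0<r<d(x,y)$, then some $U_j$ contains $y$ and misses the closed ball of radius $r$ around $x$. For this $j$ we have $g_j(x)\geq r$ and $g_j(y)=0$. Hence $(g_j)$ is norming.
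\end{proof}

\section{A Lipschitz non-distortion theorem}

This section is devoted to the following strengthening of Theorem \ref{pt}, which is recovered by taking $c'=0$.

\begin{thm}[Lipschitz Non-Distortion Theorem]\label{stab}
Suppose $X$ contains $\li$ and let $\eps>0$. Then there is a linear map $T:\li\to X$ such that the function $h(c)=\|Tc\|-\|c\|_\infty$ satisfies
\begin{equation}\label{eqh}
|h(c)-h(c')|\leq\eps\,\big|\|c\|_\infty-\|c'\|_\infty\big|+\eps\,p(c-c')\quad\text{for all $c,c'\in\li$}.
\end{equation}
\end{thm}

An equivalent norm on $\li$ need not be weak$^*$ Borel, so we cannot appeal to a Ramsey theorem for definable colourings. We use instead a pigeonhole principle for convex functions. Its proof is the classical reflection argument of Day \cite{Da} and James \cite{J}; see also \cite{P1,P2}.

\begin{defi}
Let $f:B\to\R$ be bounded and convex. For $A\subseteq\omega$, put $s_f(A)=\sup\{f(x):x\in B(A)\}$. Given $\gamma>0$, an infinite set $R\subseteq\omega$ is \emph{$\gamma$-stable for $f$} if $s_f(A)>s_f(R)-\gamma$ for every infinite $A\subseteq R$.
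\end{defi}

Since $s_f$ is monotone, an infinite subset of a $\gamma$-stable set is again $\gamma$-stable.

\begin{lem}\label{pigeon}
Let $f:B\to\R$ be bounded and convex, and let $\gamma>0$.
\begin{enumerate}[(a)]
\item Every infinite subset of $\omega$ has a subset which is $\gamma$-stable for $f$.
\item If $R$ is $\gamma$-stable for $f$ and $A\subseteq R$ is infinite, then there is $w\in B(A)$ such that
$$s_f(R)-2\gamma\leq f(x)\leq s_f(R)$$
for every $x\in B(R)$ which agrees with $w$ on $A$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), choose an infinite subset at which $s_f$ exceeds its infimum over all infinite subsets of the given set by less than $\gamma$. For (b), choose $w\in B(A)$ with $f(w)>s_f(R)-\gamma$. If $x\in B(R)$ agrees with $w$ on $A$, then $x=w+y$ for some $y\in B(R\setminus A)$. As $w-y\in B(R)$, convexity gives
\[ f(x)\geq 2f(w)-f(w-y)\geq s_f(R)-2\gamma. \qedhere\]
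\end{proof}

We now apply this lemma to a growing finite family of translates of the norm. For $n<\omega$, let
$$C_n=\{c\in B:\|Q_nc\|_\infty=1\}.$$
In particular $C_0$ is the unit sphere of $\li$.

\begin{lem}\label{fusion}
Suppose $X$ contains $\li$ and let $(\delta_n)_{n<\omega}$ be positive reals. Then there is a linear map $S:\li\to X$ such that:
\begin{enumerate}[(a)]
\item $\big|\|Sc\|-1\big|\leq\delta_0$ for all $c\in C_0$.
\item $\big|\|Sc\|-\|Sc'\|\big|\leq\delta_n$ whenever $n<\omega$, $c,c'\in C_n$ and $P_nc=P_nc'$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $X$ is $\li$ with a norm satisfying $\|x\|_\infty\leq\|x\|\leq L\|x\|_\infty$ for some constant $L$. Let $\gamma_n=\delta_n/4$ and let $E_n$ be a finite $(\gamma_n/L)$-net of $[-1,1]^n$ in the supremum metric, where $E_0=\{\emptyset\}$.

We recursively construct infinite sets $A_n\subseteq R_n\subseteq\omega$ and vectors $z_n\in B(A_n)$. For $u\in E_n$, write
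$$f_u(x)=\Big\|\sum_{i<n}u(i)z_i+x\Big\|\quad\text{and}\quad s_u=s_{f_u}(R_n).$$
Each $f_u$ is bounded and convex on $B$. Our requirements are:
\begin{enumerate}
\item $R_n\setminus A_n$ is infinite and contains $R_{n+1}$.
\item $R_n$ is $\gamma_n$-stable for $f_u$ for every $u\in E_n$.
\item If $m\leq n$, $u\in E_m$, $\sigma\in\{\pm1\}$, and $x\in B(R_m)$ agrees with $\sigma z_n$ on $A_n$, then $s_u-2\gamma_m\leq f_u(x)\leq s_u$.
\end{enumerate}
At stage $n$, the functions $f_u$ for $u\in E_n$ are already determined. Finitely many applications of Lemma \ref{pigeon}(a) give a set $R_n$ satisfying (2), which we take inside $R_{n-1}\setminus A_{n-1}$ if $n>0$. Choose an infinite $A_n\subseteq R_n$ such that $R_n\setminus A_n$ is infinite. Partition $A_n$ into infinite sets $A_{u,\sigma}$, indexed by the finitely many pairs with $u\in\bigcup_{m\leq n}E_m$ and $\sigma\in\{\pm1\}$. For $u\in E_m$, let $w_{u,\sigma}\in B(A_{u,\sigma})$ be given by Lemma \ref{pigeon}(b) applied to $f_u$, $\gamma_m$ and $R_m$, and set
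$$z_n=\sum_{u,\sigma}\sigma w_{u,\sigma}.$$
A vector which agrees with $\sigma z_n$ on $A_n$ agrees with $w_{u,\sigma}$ on $A_{u,\sigma}$, so (3) holds. This completes the construction.

The sets $A_n$ are pairwise disjoint. Hence the coordinatewise sum $S_0c=\sum_nc(n)z_n$ defines a linear map with $\|S_0c\|\leq L\|c\|_\infty$. Fix $m<\omega$ and $c\in C_m$, and let $u\in E_m$ be within $\gamma_m/L$ of $(c(i))_{i<m}$. We check that
\begin{equation}\label{eqs}
s_u-3\gamma_m\leq\|S_0c\|\leq s_u+\gamma_m.
\end{equation}
Suppose first that $|c(n)|=1$ for some $n\geq m$. Then $x=S_0Q_mc$ belongs to $B(R_m)$ and agrees with $c(n)z_n$ on $A_n$. Since $\big|\|S_0c\|-f_u(x)\big|\leq\gamma_m$, requirement (3) gives \eqref{eqs}. An arbitrary $c\in C_m$ is a uniform limit of such vectors with the same first $m$ coordinates, so \eqref{eqs} holds in general.

The interval in \eqref{eqs} has length $\delta_m$, and the same $u$ can be used for $c$ and $c'$ when $P_mc=P_mc'$. Thus $S_0$ satisfies (b). The case $m=0$ shows that $\big|\|S_0c\|-s_\emptyset\big|\leq\delta_0$ on $C_0$. Finally $s_\emptyset\geq1$, and so $S=S_0/s_\emptyset$ satisfies both (a) and (b).
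\end{proof}

To deduce the theorem, we repeat each coordinate infinitely often, with weights which approach $1$ from below. The repetition places the unit sphere inside every $C_n$. The weights leave room in each coordinate for convexity to turn a bound on the oscillation into a bound on the slope.

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\eta=\eps/2$ and fix a map $\pi:\omega\to\omega$ which takes every value infinitely often. Put
$$\lambda_n=1-2^{-n-1}\quad\text{and}\quad\delta_n=\eta\,2^{-\pi(n)-1}\,4^{-n-1}.$$
Then $\delta_0\leq\eta$, $\delta_n\to0$, and
\begin{equation}\label{eqw}
\sum_{n\in\pi^{-1}\{j\}}\frac{\delta_n}{1-\lambda_n}\leq\eta\,2^{-j-1}\quad\text{for all $j<\omega$}.
\end{equation}
Let $S$ be given by Lemma \ref{fusion}. If $u\in B$ and $m\geq n$, then $P_mu+e_m$ lies in $C_n$ and has the same first $n$ coordinates as $u$. By Lemma \ref{fusion}(b), the limit
$$\varphi(u)=\lim_{m\to\infty}\|S(P_mu+e_m)\|$$
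therefore exists. The function $\varphi:B\to\R$ is convex, being a pointwise limit of convex functions. Passing to the limit in Lemma \ref{fusion}, we obtain:
\begin{enumerate}[(i)]
\item $|\varphi(u)-1|\leq\eta$ for all $u\in B$.
\item $|\varphi(u)-\varphi(u')|\leq\delta_n$ whenever $u,u'\in B$ and $P_nu=P_nu'$.
\item $\varphi(u)=\|Su\|$ for all $u\in\bigcap_nC_n$.
\end{enumerate}

\begin{claim}
If $|u(n)|\leq\lambda_n$ and $|u'(n)|\leq\lambda_n$ for all $n$, then
$$|\varphi(u)-\varphi(u')|\leq\sum_{n<\omega}\frac{\delta_n}{1-\lambda_n}\,|u(n)-u'(n)|.$$
\end{claim}
\begin{proof}
Let $u_n=P_nu'+Q_nu$. Then $u_0=u$, and $\varphi(u_n)\to\varphi(u')$ by (ii). So it is enough to bound $|\varphi(u_{n+1})-\varphi(u_n)|$ by the $n^{\mathrm{th}}$ term of the sum. The function
$$\psi(t)=\varphi(P_nu'+te_n+Q_{n+1}u)$$
is convex on $[-1,1]$ and has oscillation at most $\delta_n$ by (ii). Hence, for $-\lambda_n\leq a<b\leq\lambda_n$,
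$$-\frac{\delta_n}{1-\lambda_n}\leq\frac{\psi(a)-\psi(-1)}{a+1}\leq\frac{\psi(b)-\psi(a)}{b-a}\leq\frac{\psi(1)-\psi(b)}{1-b}\leq\frac{\delta_n}{1-\lambda_n}.$$
Since $\varphi(u_n)=\psi(u(n))$ and $\varphi(u_{n+1})=\psi(u'(n))$, the claim follows.
\end{proof}

Define $V:\li\to\li$ by $(Vc)(n)=\lambda_nc(\pi(n))$ and let $T=SV$. For $c\in B$, put $g(c)=\varphi(Vc)-1$. By (i), the claim and \eqref{eqw},
$$|g(c)|\leq\eta\quad\text{and}\quad|g(c)-g(c')|\leq\eta\,p(c-c')\quad\text{for all $c,c'\in B$}.$$
If $\|c\|_\infty=1$ then $Vc\in\bigcap_nC_n$, because $\lambda_n\to1$ and each fibre of $\pi$ is infinite. In this case $h(c)=g(c)$ by (iii). By homogeneity, $h(c)=t\,g(c/t)$ whenever $t=\|c\|_\infty>0$.

In particular $|h(c)|\leq\eta\|c\|_\infty$, which gives \eqref{eqh} when one of the two vectors is $0$. Otherwise let $t=\|c\|_\infty$ and $t'=\|c'\|_\infty$, where we may assume $t\geq t'>0$. Then
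\begin{align*}
|h(c)-h(c')|&\leq(t-t')\,|g(c/t)|+t'\,|g(c/t)-g(c'/t')|\\
&\leq\eta(t-t')+\eta\,p\big((c-c')-(t-t')c/t\big)\\
&\leq2\eta(t-t')+\eta\,p(c-c'),
\end{align*}
where the last step uses $p(c/t)\leq1$. This proves \eqref{eqh}.
\end{proof}

Here is a first application. A family of unit vectors is an \emph{Auerbach system} if each of them is at distance $1$ from the linear span of the others.

\begin{cor}
Every Banach space which contains $\li$ has an Auerbach system of cardinality $\cc$.
\end{cor}
\begin{proof}
Apply Theorem \ref{stab} with $\eps=1/4$. Then $h$ is $\frac12$-Lipschitz, and in particular $T$ is injective. Let $(c_\alpha)_{\alpha<\cc}$ be the unit vector basis of an isometric copy of $\ell_1(\cc)$ in $\li$. If $c$ is in the span of $\{c_\beta:\beta\neq\alpha\}$, then
$$\|Tc_\alpha+Tc\|=\|c_\alpha\|_\infty+\|c\|_\infty+h(c_\alpha+c)\geq\|Tc_\alpha\|+\tfrac12\|c\|_\infty.$$
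So the vectors $Tc_\alpha/\|Tc_\alpha\|$ are as required.
\end{proof}

\section{An isometric embedding theorem}

We now come to the main result of the paper. Since every separable metric space embeds isometrically into $\li$, it includes Theorem \ref{mv} as a special case.

\begin{thm}[Embedding Theorem]\label{main}
Let $(M,d)$ be a uniformly Gromov concave metric space which embeds isometrically into $\li$. Then $M$ embeds isometrically into every Banach space which contains $\li$.
\end{thm}

Until the end of the proof, fix such a non-empty space $M$ with constant $\theta\in(0,1]$, together with a Banach space $X$ containing $\li$. Let $T$ and $h$ be given by Theorem \ref{stab} for
$$\eps=\theta/12.$$
The embedding will have the form $T\circ F$ for a map $F:M\to\li$. Our first step is to solve the equation $\|Tc\|=s$ for $\|c\|_\infty$.

\begin{lem}\label{invert}
There is a function $G:\li\times\R\to\R$ such that, for all $c,c'\in\li$ and $s,s'\in\R$:
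\begin{enumerate}[(a)]
\item $G(0,0)=0$ and $G(-c,s)=G(c,s)$.
\item $|G(c,s)-G(c',s')|\leq2\eps\big(|s-s'|+p(c-c')\big)$.
\item If $\|c\|_\infty=s+G(c,s)$, then $\|Tc\|=s$.
\end{enumerate}
\end{lem}
\begin{proof}
Following McShane's extension formula \cite{Mc}, define
$$H(c,t)=\inf_{b\in\li}\Big(h(b)+\eps\big|t-\|b\|_\infty\big|+\eps\,p(c-b)\Big).$$
By \eqref{eqh}, the expression in brackets is at least $h(c)-\eps\big|t-\|c\|_\infty\big|$. So $H$ is finite and, taking $b=c$, we see that $H(c,\|c\|_\infty)=h(c)$. In particular $H(0,0)=0$. Since $h$ is even, $H(-c,t)=H(c,t)$. The definition of $H$ also gives
$$|H(c,t)-H(c',t')|\leq\eps\big(|t-t'|+p(c-c')\big).$$
Thus, for fixed $c$ and $s$, the map $r\mapsto-H(c,s+r)$ is a contraction of $\R$. Let $G(c,s)$ be its unique fixed point.

Property (a) follows from uniqueness. The quantity $\Delta=|G(c,s)-G(c',s')|$ satisfies $\Delta\leq\eps(|s-s'|+\Delta+p(c-c'))$, which gives (b) since $\eps\leq1/2$. Finally, if $\|c\|_\infty=s+G(c,s)$ then
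\[ \|Tc\|=\|c\|_\infty+H(c,\|c\|_\infty)=s+G(c,s)+H(c,s+G(c,s))=s. \qedhere\]
\end{proof}

Given a $2$-Lipschitz map $F:(M,d)\to\li$, define
$$d_F(x,y)=d(x,y)+G\big(F(x)-F(y),d(x,y)\big).$$
By Lemma \ref{invert}(c), it suffices to find $F$ such that $\|F(x)-F(y)\|_\infty=d_F(x,y)$ for all $x,y\in M$. The two hypotheses on $M$ are used only in the next lemma.

\begin{lem}\label{perturb}
Let $F:(M,d)\to\li$ be $2$-Lipschitz. Then:
\begin{enumerate}[(a)]
\item $d_F$ is a metric on $M$, and $\frac12d\leq d_F\leq\frac32d$.
\item There is a norming sequence for $d_F$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $k=d_F-d$. By Lemma \ref{invert}(a), $k$ is symmetric and vanishes on the diagonal. By Lemma \ref{invert}(b),
$$|k(x,z)-k(y,z)|\leq2\eps\big(d(x,y)+p(F(x)-F(y))\big)\leq6\eps\,d(x,y)=\tfrac{\theta}{2}\,d(x,y).$$
Taking $z=y$ gives $|k(x,y)|\leq\frac\theta2d(x,y)$, and hence $\frac12d\leq d_F\leq\frac32d$. Together, the two estimates show that $|k(x,y)+k(y,z)-k(x,z)|\leq\theta\,d(x,y)$. The left side is symmetric in $x$ and $z$, so
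$$|k(x,y)+k(y,z)-k(x,z)|\leq\theta\min\{d(x,y),d(y,z)\}.$$
By uniform Gromov concavity, the right side is at most $d(x,y)+d(y,z)-d(x,z)$. Therefore $d_F=d+k$ satisfies the triangle inequality.

(b) Let $(g_j)$ be a norming sequence for $d$. Let $\tau$ be the coarsest topology on $M$ for which each $g_j$ is continuous and $F$ is continuous as a map into $(\li,p)$. As $(\li,p)$ is a separable metric space, $\tau$ is second countable. By Lemma \ref{invert}(b), the function $\Psi(c,s)=s+G(c,s)$ is continuous on $(\li,p)\times\R$ and increasing in $s$. Consequently
$$d_F(x,y)=\sup_{j<\omega}\Psi\big(F(x)-F(y),|g_j(x)-g_j(y)|\big).$$
For fixed $x$, this is a supremum of $\tau$-continuous functions of $y$. So every closed $d_F$-ball is $\tau$-closed, and Lemma \ref{crit} applies.
\end{proof}

We will construct $F$ one coordinate at a time. Each new coordinate changes the metric $d_F$ which we are trying to realize, so we shrink each coordinate by enough to absorb all subsequent changes.

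\begin{proof}[Proof of Theorem \ref{main}]
Fix $o\in M$. Let $(m_n,j_n)_{n<\omega}$ enumerate $\omega\times\omega$ in such a way that $m_n\leq n$; for instance, let $n+1=2^{m_n}(2j_n+1)$. We recursively define $2$-Lipschitz functions $f_n:(M,d)\to\R$ which vanish at $o$.

Suppose $f_i$ has been defined for all $i<n$. The map
$$F_n=(f_0,\dots,f_{n-1},0,0,\dots):M\to\li$$
is $2$-Lipschitz. Let $d_n=d_{F_n}$, and use Lemma \ref{perturb}(b) to choose a norming sequence $(g_{n,j})_{j<\omega}$ for $d_n$. After subtracting constants, we may assume that each $g_{n,j}$ vanishes at $o$. Now set
$$f_n=(1-2^{-m_n})\,g_{m_n,j_n}.$$
This is well defined because $m_n\leq n$, and it is $2$-Lipschitz because $d_{m_n}\leq\frac32d$.

Let $F(x)=(f_n(x))_{n<\omega}$. Since $|f_n(x)|\leq2d(x,o)$ for all $n$, this defines a $2$-Lipschitz map $F:M\to\li$, and $F_m=P_m\circ F$ for all $m$. Fix $x,y\in M$. Every pair $(m,j)$ occurs in the enumeration, so
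\begin{equation}\label{eqsup}
\|F(x)-F(y)\|_\infty=\sup_{m<\omega}\,(1-2^{-m})\,d_m(x,y).
\end{equation}
On the other hand, Lemma \ref{invert}(b) gives
$$|d_F(x,y)-d_m(x,y)|\leq2\eps\,p\big(Q_m(F(x)-F(y))\big)\leq4\eps\,2^{-m}d(x,y).$$
Hence $(1-2^{-m})d_m(x,y)$ converges to $d_F(x,y)$. Moreover $4\eps d\leq8\eps d_m\leq d_m$, so the same estimate shows that
$$(1-2^{-m})\,d_m(x,y)\leq d_F(x,y)\quad\text{for all $m$}.$$
The supremum in \eqref{eqsup} is therefore equal to $d_F(x,y)$. By Lemma \ref{invert}(c), applied with $c=F(x)-F(y)$ and $s=d(x,y)$, we conclude that $\|TF(x)-TF(y)\|=d(x,y)$.
\end{proof}

We can now read off the results announced in the introduction.

\begin{cor}\label{equi}
Suppose $X$ contains $\li$. Then for every $r\in(0,2)$, the unit sphere of $X$ has an $r$-equilateral subset of cardinality $\cc$.
\end{cor}
\begin{proof}
Let $M=2^\omega\cup\{o\}$, where $d(o,a)=1$ and $d(a,b)=r$ for distinct $a,b\in2^\omega$. This metric space is uniformly Gromov concave with constant $\min\{1,2-r\}$. Each of its closed balls is finite or is equal to $2^\omega$ or $M$, and so is closed in the topological sum of the Cantor space and a point. By Lemma \ref{crit} and Theorem \ref{main}, $M$ embeds isometrically into $X$. Translate the embedding so that $o$ is sent to $0$.
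\end{proof}

The value $r=2$ must be excluded, since two unit vectors at distance $2$ in the strictly convex space $Z$ are antipodal.

\begin{cor}\label{snow}
Suppose $X$ contains $\li$. Then each of the following embeds isometrically into $X$:
\begin{enumerate}[(a)]
\item Every snowflake of $\li$, and hence every snowflake of a separable metric space.
\item Every ultrametric space of cardinality at most $\cc$.
\end{enumerate}
\end{cor}
\begin{proof}
These spaces are uniformly Gromov concave, so we only need to verify one of the conditions of Lemma \ref{crit}. For (a), a snowflake of $\li$ has the same closed balls as $\li$. For (b), let $q>0$ be rational. The relation $d(x,y)\leq q$ is an equivalence relation with at most $\cc$ classes, so there is $\iota_q:M\to2^\omega$ such that $\iota_q(x)=\iota_q(y)$ if and only if $d(x,y)\leq q$. The countably many functions $x\mapsto q\cdot\iota_q(x)(i)$, for $q>0$ rational and $i<\omega$, are norming.
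\end{proof}

Bessaga and Pe{\l}czy\'nski \cite{BP} proved that a dual Banach space with a subspace isomorphic to $c_0$ contains $\li$, so both corollaries apply to all such spaces. Next, we determine exactly which compact sets of distances can take the place of the single distance of an equilateral set.

\begin{cor}
For a non-empty compact set $D\subseteq(0,\infty)$, the following are equivalent:
\begin{enumerate}[(a)]
\item Every subset of $\li$ whose non-zero distances lie in $D$ embeds isometrically into every Banach space which contains $\li$.
\item $a+b\notin D$ for all $a,b\in D$.
\end{enumerate}
\end{cor}
\begin{proof}
If (b) holds, then by compactness there is $\eta>0$ such that $|a+b-c|\geq\eta$ for all $a,b,c\in D$. Every metric space with non-zero distances in $D$ is then uniformly Gromov concave with constant $\min\{1,\eta/\max D\}$, and Theorem \ref{main} gives (a).

Suppose instead that $a,b,a+b\in D$, where $a\leq b$. Define a metric on four points $x,y,y',z$ by
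$$d(x,y)=d(x,y')=d(y,y')=a,\quad d(y,z)=d(y',z)=b,\quad d(x,z)=a+b.$$
This space embeds isometrically into $\li$. It does not embed isometrically into $Z$, since strict convexity would force $y$ and $y'$ to have the same image.
\end{proof}

Finally, the concavity in Theorem \ref{main} has to be uniform. It is not enough to assume that all triangle inequalities are strict, even for bounded uniformly discrete spaces.

\begin{prop}
There is a countable metric space whose non-zero distances lie in $[1,2)$ and which does not embed isometrically into $Z$.
\end{prop}
\begin{proof}
Take distinct points $y$, $y'$ and $x_n$ for $n\geq2$. Let $d(x_m,x_n)=2-\frac1m-\frac1n$ for $m\neq n$, and let all other non-zero distances be $1$. Suppose these points lie in $Z$. Since $\|\cdot\|_\infty$ satisfies the triangle inequality, for $m\neq n$ we have
\begin{multline*}
\|Kx_m-Ky\|_2+\|Ky-Kx_n\|_2-\|Kx_m-Kx_n\|_2\\
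\leq d(x_m,y)+d(y,x_n)-d(x_m,x_n)=\tfrac1m+\tfrac1n.
\end{multline*}
As $K$ is compact, a subsequence of $(Kx_n)$ converges to some $v\in\ell_2$. Passing to the limit gives $Ky=v$. The same argument gives $Ky'=v$, which contradicts the injectivity of $K$.
\end{proof}

\section{A non-embedding theorem}

In this last section we answer Koszmider's question \cite[Question 23]{K2}. In contrast with Corollary \ref{snow}, no non-separable metric space is common to all non-separable Banach spaces, and two spaces are enough to witness this. Identify $\ell_1(\omega_1)$ isometrically with a subspace of $\li$, and let $Y$ denote $\ell_1(\omega_1)$ with the norm inherited from $Z$:
$$\|y\|_Y=\|y\|_1+\|Ky\|_2.$$
Norms of this form are the ones used by Terenzi \cite{Te} and by Koszmider and Wark \cite{KW}. Below, the coordinates of a vector in $Y$ are always those indexed by $\omega_1$.

\begin{thm}[Non-Embedding Theorem]\label{none}
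Every metric space which embeds isometrically into both $c_0(\omega_1)$ and $Y$ is separable.
\end{thm}

We will use two standard facts, which are proved by approximating $w$ by a finitely supported vector. If $(y_n)$ tends to $0$ coordinatewise in $c_0(\omega_1)$ and $\|y_n\|_\infty\to r$, then $\|w+y_n\|_\infty\to\max\{\|w\|_\infty,r\}$ for every $w\in c_0(\omega_1)$. If $(y_n)$ tends to $0$ coordinatewise in $\ell_1(\omega_1)$ and $\|y_n\|_1\to s$, then $\|w+y_n\|_1\to\|w\|_1+s$ for every $w\in\ell_1(\omega_1)$.

\begin{proof}[Proof of Theorem \ref{none}]
Suppose $(M,d)$ is non-separable and that $a:M\to c_0(\omega_1)$ and $b:M\to Y$ are isometric embeddings. Passing to a subset, we may assume that $M$ is uncountable and bounded, and that its non-zero distances are at least some $\delta>0$.

\begin{claim}
There are countable sets $N\subseteq M$ and $\Gamma\subseteq\omega_1$ with the following property: For each $x\in M\setminus N$ there is a sequence $(x_n)$ of distinct points of $N$ such that $Kb(x_n)\to Kb(x)$ in $\ell_2$, while $a(x_n)\to a(x)1_\Gamma$ and $b(x_n)\to b(x)1_\Gamma$ coordinatewise.
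\end{claim}
\begin{proof}
For countable $\Gamma\subseteq\omega_1$, the map
$$\Theta_\Gamma(x)=\big(a(x){\restriction}\Gamma,\ b(x){\restriction}\Gamma,\ Kb(x)\big)$$
is an injection of $M$ into the separable metrizable space $\R^\Gamma\times\R^\Gamma\times\ell_2$. Choose increasing sequences of countable sets $\Gamma_i\subseteq\omega_1$ and $N_i\subseteq M$ such that $\Theta_{\Gamma_i}(N_i)$ is dense in $\Theta_{\Gamma_i}(M)$, and $\Gamma_{i+1}$ contains the supports of $a(x)$ and $b(x)$ for all $x\in N_i$. Let $\Gamma=\bigcup_i\Gamma_i$ and $N=\bigcup_iN_i$. A basic open set involves only finitely many coordinates from $\Gamma$, so $\Theta_\Gamma(N)$ is dense in $\Theta_\Gamma(M)$. If $x\notin N$ then $\Theta_\Gamma(x)\notin\Theta_\Gamma(N)$, and so $\Theta_\Gamma(x_n)\to\Theta_\Gamma(x)$ for some distinct points $x_n\in N$. Since $a(x_n)$ and $b(x_n)$ vanish outside $\Gamma$, this sequence is as required.
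\end{proof}

For each $x\in M\setminus N$, fix such a sequence $(x_n)$ and write $u_x=a(x)1_\Gamma$ and $v_x=b(x)1_\Gamma$. After passing to a subsequence, the limits
$$r_x=\lim_n\|a(x_n)-u_x\|_\infty\quad\text{and}\quad s_x=\lim_n\|b(x_n)-v_x\|_1$$
exist. Given $x,y\in M\setminus N$, we use the two facts above to compute the same iterated limit in $c_0(\omega_1)$ and in $Y$:
\begin{equation}\label{eqlim}
\begin{split}
\lim_m\lim_nd(x_m,y_n)&=\max\{\|u_x-u_y\|_\infty,r_x,r_y\}\\
&=\|v_x-v_y\|_1+s_x+s_y+\|Kb(x)-Kb(y)\|_2.
\end{split}
\end{equation}
Taking $x=y$ gives $r_x=2s_x\geq\delta$, because the points $x_n$ are distinct. Since $c_0(\Gamma)$ is separable, there is an uncountable $W\subseteq M\setminus N$ such that $\|u_x-u_y\|_\infty\leq\delta$ for all $x,y\in W$. For such $x$ and $y$ the maximum in \eqref{eqlim} equals $2\max\{s_x,s_y\}$, and therefore
$$|s_x-s_y|=\|v_x-v_y\|_1+\|Kb(x)-Kb(y)\|_2.$$

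Now take any three points $x,y,z\in W$, labelled so that $s_x\leq s_y\leq s_z$. Then $|s_x-s_z|=|s_x-s_y|+|s_y-s_z|$. Each of the two terms on the right side of the last display satisfies the triangle inequality, so each satisfies it with equality. In particular, $Kb(y)$ lies on the segment joining $Kb(x)$ and $Kb(z)$ in $\ell_2$. As $K$ is linear and injective, $b(x)$, $b(y)$ and $b(z)$ are collinear. It follows that $b(W)$ is contained in a line. This is impossible, since $b(W)$ is uncountable and its points are at distance at least $\delta$ from one another.
\end{proof}

\end{document}
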